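\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}
\def\ov{\overline}

\begin{document}

\title{Shortest Green Sequences and Shortest Delaunay Flip Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green sequences, Lawson's flip algorithm, and the simplex method on an associahedron all move between triangulations of a polygon by flips in a prescribed direction. The undirected flip distance was recently shown to be NP-hard, which left open the complexity of finding a shortest directed sequence. We show that every oriented exchange graph of type $\mathbb{A}$ is the graph of Delaunay flips of a point set in convex position, and we construct triangulations between which green sequences are almost as short as arbitrary ones. Our main result is that finding a shortest green sequence to a given seed in type $\mathbb{A}$, a shortest run of Lawson's algorithm, or a shortest monotone path on an associahedron is NP-hard.
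\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \textbf{flip} replaces one diagonal of a triangulation by the other diagonal of the surrounding quadrilateral. In many settings each flip is allowed in one direction only. Lawson's algorithm \cite{Law} computes the Delaunay triangulation by flipping edges that fail the circle test. The simplex method on an associahedron performs only flips that improve a linear function. A \textbf{green sequence}, in the sense of Keller \cite{Kel}, is a directed path that starts at the initial seed in the oriented exchange graph of a quiver \cite{BDP}, and in type $\mathbb{A}$ its steps are flips in a polygon. In each case one would like to reach the goal in as few steps as possible.

The undirected problem is now understood. Dorfer \cite{Dor} proved that computing the flip distance between two triangulations of a convex polygon is NP-hard, after earlier results for general point sets \cite{LP,Pil}. On the directed side, shortest monotone paths are NP-hard to find on general polytopes \cite{DKS}, and Black and Steiner \cite{BS} proved the same for simple polytopes. They name the monotone setting as the most important difference between their work and Dorfer's. To our knowledge, the directed problem has remained open for the associahedron in all three of the forms above. Our goal is to settle it.

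The answer cannot be read off from the undirected case. Directed distances can be quadratic in the size of the polygon, while undirected ones are always linear (see Example~\ref{ex:quadratic}). Moreover, the best known directed distance is easy to compute. By a theorem of Cormier, Dillery, Resh, Serhiyenko, and Whelan \cite{CDRSW}, a shortest green sequence from the initial seed to the final seed of a type $\mathbb{A}$ quiver has one step for each vertex and one for each 3-cycle.

Our main result (see Theorem~\ref{thm:main}) is that two problems are NP-complete. The first asks whether a given seed of a type $\mathbb{A}$ quiver is reached by a green sequence of length at most $k$. The second asks whether a given triangulation of a point set in convex position can be made Delaunay by at most $k$ Delaunay flips. It follows that shortest monotone paths to the optimum are NP-hard to find on associahedra, realized as secondary polytopes (see Corollary~\ref{cor:polytope}). The two problems are linked by Theorem~\ref{thm:realization}, which realizes the orientation defined by any initial seed through the circle test on an explicit point set.

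The overall scheme of our reduction is that of Dorfer \cite{Dor}, who builds on work of Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber \cite{BKUV} on spanning trees. One replaces triangles by long fans, records in a directed graph which fans obstruct each other, and relates the distance to the largest acyclic set of fans. Our lower bound uses edge contraction in the manner of Sleator, Tarjan, and Thurston \cite{STT} and Pournin \cite{Pou}. The new ingredient is a handedness condition on the fans under which a nearly optimal flip sequence can be chosen green, together with a family of hard instances that satisfies it. The argument does not use the results of \cite{Dor}.

The paper is organized as follows. In Section~\ref{sec:green}, we describe green and red flips of a polygon. In Section~\ref{sec:delaunay}, we identify red flips with Delaunay flips. In Section~\ref{sec:patterns}, we attach pairs of triangulations to certain chord diagrams, and we bound their distance from below and from above. In Section~\ref{sec:hard}, we encode the independent set problem in these diagrams and prove the main result. Section~\ref{sec:remarks} contains further remarks and two questions.

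\section{Green sequences}\label{sec:green}

\subsection{Quivers and mutation}

Let $Q$ be a quiver without loops or 2-cycles. The \textbf{mutation} of $Q$ at a vertex $k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels 2-cycles. The \textbf{framed quiver} of $Q$ has an extra frozen vertex $i'$ and an arrow $i\to i'$ for each vertex $i$ of $Q$. Frozen vertices are never mutated. In a quiver obtained from the framed quiver by mutations, a vertex of $Q$ is \textbf{green} if it receives no arrow from a frozen vertex, and it is \textbf{red} otherwise. A \textbf{green sequence} is a sequence of mutations, starting from the framed quiver, each of which takes place at a green vertex. It is \textbf{maximal} if all vertices are red at the end.

\subsection{Triangulations of a polygon}

Consider a convex polygon with $n\ge4$ vertices. We always list vertices counterclockwise. We write $(x,y]$ for the set of vertices that come after $x$, up to and including $y$. For a quadrilateral $abcd$, we denote by $ac\to bd$ the flip that removes $ac$ and creates $bd$.

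A triangulation $\mathbf{T}$ defines a quiver $Q_{\mathbf{T}}$, with a vertex for each diagonal and an arrow for each pair of diagonals that are consecutive sides of a triangle. These are exactly the quivers of mutation type $\mathbb{A}_{n-3}$. The seeds of $Q_{\mathbf{T}}$ correspond to the triangulations of the polygon, the initial seed corresponds to $\mathbf{T}$, and mutations correspond to flips \cite{FT}.

We say that a diagonal $xy$ \textbf{separates} two sets of vertices if one lies in $(x,y]$ and the other lies in $(y,x]$. We say that $\mathbf{T}$ separates two sets if one of its diagonals does. If the vertices are labeled $1,\ldots,n$ and $\gamma=xy$ with $x<y$, we put $I_\gamma:=\{x+1,\ldots,y\}$. For $\gamma\in\mathbf{T}$, any two of these intervals are nested or disjoint.

\begin{lemma}\label{lem:split}
Let $abcd$ be any quadrilateral. Then $\mathbf{T}$ separates either $\{a,b\}$ from $\{c,d\}$ or $\{b,c\}$ from $\{d,a\}$, but not both.
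\end{lemma}

\begin{proof}
Define $I_\gamma$ in the same way for the sides of the polygon. A triangle $x<z<y$ of $\mathbf{T}$ gives $I_{xy}=I_{xz}\sqcup I_{zy}$. Hence the intervals form a binary tree with leaves $2,\ldots,n$. Attaching the leaf $1$ to its root gives a trivalent plane tree whose leaves are $1,\ldots,n$ in cyclic order. Removing an inner edge of this tree splits the leaves into $(x,y]$ and $(y,x]$ for a diagonal $xy\in\mathbf{T}$. Any four leaves of a trivalent tree are split into two pairs by some inner edge, and all such edges give the same pairs. By planarity, the pairs are not $\{a,c\}$ and $\{b,d\}$.
\end{proof}

Fomin and Thurston \cite{FT} showed that the arrows to frozen vertices are given by the shear coordinates of the curves obtained from the diagonals of $\mathbf{T}$ by sliding both endpoints slightly along the boundary. We orient $Q_{\mathbf{T}}$ so that the endpoints slide counterclockwise; the other convention is the mirror image. The curve of $xy$ then has $(x,y]$ on one side and $(y,x]$ on the other, and their result takes the following form.

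\begin{theorem}\cite{FT}\label{thm:FT}
Let $ac$ be a diagonal of a triangulation $\mathbf{U}$, with surrounding quadrilateral $abcd$. In the seed of $Q_{\mathbf{T}}$ corresponding to $\mathbf{U}$, the vertex $ac$ is green if and only if $\mathbf{T}$ separates $\{b,c\}$ from $\{d,a\}$.
\end{theorem}

\begin{definition}\label{def:red}
The flip $ac\to bd$ is \textbf{red} with respect to $\mathbf{T}$ if $\mathbf{T}$ separates $\{a,b\}$ from $\{c,d\}$, and it is \textbf{green} otherwise. We let $\ell(\mathbf{T},\mathbf{S})$ denote the least number of red flips leading from $\mathbf{S}$ to $\mathbf{T}$. We let $\dist(\mathbf{T},\mathbf{S})$ denote the least number of arbitrary flips.
\end{definition}

By Lemma~\ref{lem:split}, a flip is red if and only if its inverse is green. So $\ell(\mathbf{T},\mathbf{S})$ is the length of a shortest green sequence of $Q_{\mathbf{T}}$ that ends at the seed of $\mathbf{S}$. Since $bd$ separates $\{a,b\}$ from $\{c,d\}$, every flip that creates a diagonal of $\mathbf{T}$ is red.

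\begin{example}\label{ex:quadratic}
Take the polygon $a_0,\ldots,a_k,b_0,\ldots,b_k$. Let $\mathbf{T}$ consist of the diagonals of the form $a_jb_k$ or $a_kb_l$, and let $\mathbf{S}$ consist of those of the form $a_jb_0$ or $a_0b_l$. Triangulations all of whose diagonals have the form $a_jb_l$ correspond to lattice paths in a $k\times k$ square, and $\mathbf{S}$ and $\mathbf{T}$ are the two extreme paths. The flip $a_jb_l\to a_{j+1}a_{j-1}$ is green because $a_jb_k\in\mathbf{T}$, and so is the analogous flip with $a$ and $b$ exchanged. The flip $a_jb_l\to a_{j+1}b_{l+1}$ is red because $a_kb_k\in\mathbf{T}$. Thus each red flip moves the path across one cell, and $\ell(\mathbf{T},\mathbf{S})=k^2$. On the other hand, $\dist(\mathbf{T},\mathbf{S})\le 4k-2$, as one sees by passing through a fan.
\end{example}

\section{Delaunay flips}\label{sec:delaunay}

In this section, point sets are in strictly convex position and have no four points on a circle. The flip $ac\to bd$ is a \textbf{Delaunay flip} if $d$ lies inside the circle through $a,b,c$. We use the following classical facts.

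\begin{theorem}\cite{Law}, \cite[Chapter 1]{Ede}\label{thm:lawson}
\begin{itemize}
\item[i)] Exactly one triangulation, the \textbf{Delaunay triangulation}, admits no Delaunay flip.
\item[ii)] An edge belongs to the Delaunay triangulation if and only if some circle through its endpoints has all other points outside.
\item[iii)] In a sequence of Delaunay flips, an edge that has been removed is never created again.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:realization}
Given a triangulation $\mathbf{T}$ of an $n$-gon, one can compute in polynomial time integer points $P_1,\ldots,P_n$ in convex position, no four on a circle, whose Delaunay flips are exactly the red flips with respect to $\mathbf{T}$. Their Delaunay triangulation is $\mathbf{T}$.
\end{theorem}

\begin{proof}
For $a<b$, let $\delta(a,b)$ be the number of $\gamma\in\mathbf{T}$ with $a,b\in I_\gamma$. For $a<b<c<d$, put
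$$\Delta:=\delta(a,b)+\delta(c,d)-\delta(b,c)-\delta(a,d).$$
A diagonal $\gamma$ contributes $1$ to $\Delta$ if $I_\gamma\cap\{a,b,c,d\}$ is $\{a,b\}$ or $\{c,d\}$. It contributes $-1$ if this intersection is $\{b,c\}$, and $0$ otherwise. By Lemma~\ref{lem:split}, we have $\Delta\ge1$ if the flip $ac\to bd$ is red and $\Delta\le-1$ if it is green.

Put $d_k:=\delta(k,k+1)$. We claim that $\delta(a,b)=\min_{a\le k<b}d_k$. Consider the intervals $I_\gamma$ that do not contain both $a$ and $b$. The maximal ones among them are pairwise disjoint, so some pair $\{k,k+1\}$ with $a\le k<b$ lies in none of them. For this $k$ we have $d_k=\delta(a,b)$, and clearly $d_k\ge\delta(a,b)$ for the others.

Let $\epsilon:=1/(4n)$, and define numbers $x_k$ and $h_k$ by $x_1=h_1=0$ and
$$x_{k+1}-x_k=\epsilon^{d_k},\qquad h_{k+1}-h_k=d_k\epsilon^{d_k}.$$
The slope $m(a,b):=(h_b-h_a)/(x_b-x_a)$ is a weighted average of the $d_k$ with $a\le k<b$. Writing $\delta=\delta(a,b)$, the claim gives
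$$0\le m(a,b)-\delta\le\sum_{a\le k<b}(d_k-\delta)\,\epsilon^{d_k-\delta}\le(n-1)\epsilon<\tfrac14.$$
Hence $m(a,b)+m(c,d)-m(b,c)-m(a,d)$ is nonzero and has the sign of $\Delta$. We also have
\begin{equation}\label{eq:divided}
m(a,b)+m(c,d)-m(b,c)-m(a,d)=(x_c-x_a)(x_d-x_b)\,h[a,b,c,d],
\end{equation}
where $h[a,b,c,d]$ is the third divided difference of $h$ with respect to $x$. Indeed, both sides are linear in $h$, and they agree when $h$ is $1$, $x$, $x^2$, or $x^3$.

Now put $y_k:=h_k+Cx_k^2$ with $C:=n\epsilon^{-n}+1$, and let $P_k:=(x_k,\eta y_k)$ for some $\eta>0$. The second divided differences of $h$ have absolute value at most $n\epsilon^{-n}$, so those of $y$ are positive. Thus $P_1,\ldots,P_n$ are the vertices of a strictly convex polygon in counterclockwise order. The point $P_d$ lies inside the circle through $P_a,P_b,P_c$ if and only if the following determinant, with rows indexed by $a,b,c,d$, is positive:
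$$\det(x,\ \eta y,\ x^2+\eta^2y^2,\ 1)=\eta\det(x,y,x^2,1)+\eta^3\det(x,y,y^2,1).$$
Here $\det(x,y,x^2,1)=\det(1,x,x^2,h)$ is $h[a,b,c,d]$ times a positive Vandermonde determinant. By \eqref{eq:divided}, it has the sign of $\Delta$. The $x_k$ and $y_k$ are rational numbers with $O(n\log n)$ bits. Therefore, for a suitable $\eta=2^{-O(n\log n)}$, the first term decides the sign for all quadruples. After clearing denominators we obtain the required points. Every flip out of $\mathbf{T}$ is green, so $\mathbf{T}$ is the Delaunay triangulation.
\end{proof}

We record two consequences for red flips.

\begin{corollary}\label{cor:insert}
Fix a triangulation $\mathbf{T}$.
\begin{itemize}
\item[i)] A sequence of red flips creates each diagonal at most once.
\item[ii)] Let $\mathbf{U}$ be a triangulation and let $\gamma\in\mathbf{T}$. There is a sequence of red flips from $\mathbf{U}$ to a triangulation containing $\gamma$ that takes place inside the union of the triangles of $\mathbf{U}$ crossed by $\gamma$.
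\end{itemize}
\end{corollary}

\begin{proof}
Use the points of Theorem~\ref{thm:realization}. Part i) is Theorem~\ref{thm:lawson} iii). For ii), the triangles crossed by $\gamma$ form a convex polygon. Performing Delaunay flips inside it for as long as possible, we reach the Delaunay triangulation of its vertices. This contains $\gamma$ by Theorem~\ref{thm:lawson} ii).
\end{proof}

In the situation of ii), we say that we \textbf{insert} $\gamma$. Inserting the diagonals of $\mathbf{T}$ one after another shows that $\ell(\mathbf{T},\mathbf{S})\le\binom n2$ for every $\mathbf{S}$.

\section{Patterns}\label{sec:patterns}

\begin{definition}\label{def:pattern}
Let $B$ be a set of $M$ elements, which we call \textbf{blocks}. A \textbf{pattern} is a cyclic arrangement of $3M$ distinct letters $p_i,s_i,t_i$, where $i\in B$, such that the following hold.
\begin{itemize}
\item[(P1)] For each $i$, the letters $p_i,t_i,s_i$ occur in this counterclockwise order.
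\item[(P2)] The chords $\sigma_i:=p_is_i$ are pairwise noncrossing, and so are the chords $\tau_i:=p_it_i$.
\end{itemize}
For distinct blocks, we write $i\to j$ if $\sigma_i$ crosses $\tau_j$. We say that $i$ and $j$ \textbf{conflict} if $i\to j$ and $j\to i$. A set of blocks is \textbf{acyclic} if it contains no directed cycle of the relation $\to$.
\end{definition}

Given a pattern, replace each letter $p_i$ by an edge $e_i$ with two new endpoints. This gives a polygon with $4M$ vertices, which we call the \textbf{skeleton}. By (P2), we can choose a triangulation $\mathbf{S}_0$ of the skeleton in which the triangle on $e_i$ has third vertex $s_i$, for every $i$. Likewise, we choose $\mathbf{T}_0$ in which this third vertex is $t_i$.

Let $\mathbf{b}=(b_i)_{i\in B}$ be a vector of positive integers. Replace each edge $e_i$ by a path of $b_i$ boundary edges, called the \textbf{spine} of $i$. Let $\mathbf{S}_{\mathbf{b}}$ be the triangulation obtained from $\mathbf{S}_0$ by joining every vertex of the spine of $i$ to $s_i$, for all $i$. Define $\mathbf{T}_{\mathbf{b}}$ from $\mathbf{T}_0$ in the same way, using $t_i$. When all $b_i$ equal $\beta$, we write $\mathbf{S}_\beta$ and $\mathbf{T}_\beta$.

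\subsection{A lower bound on the number of flips}

Let $e$ be a boundary edge. The \textbf{apex} of $e$ in a triangulation is the third vertex of the triangle on $e$. A flip is \textbf{incident} to $e$ if $e$ is a side of its quadrilateral. These are exactly the flips that change the apex of $e$.

Contracting $e$ to a point collapses the triangle on $e$ and produces a triangulation of a polygon with one vertex fewer. Two triangulations related by a flip incident to $e$ have the same contraction. The quadrilateral of any other flip survives the contraction. Thus contracting $e$ turns a flip sequence into a flip sequence, and shortens it by the number of flips incident to $e$ (see \cite{Pou}).

\begin{proposition}\label{prop:lower}
Suppose that every set of blocks without a conflicting pair has at most $\kappa$ elements. Then
$$\dist(\mathbf{T}_\beta,\mathbf{S}_\beta)\ge(\beta-1)(2M-\kappa).$$
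\end{proposition}

\begin{proof}
Contracting an edge in the spine of a block $i$ with $b_i\ge2$ turns $\mathbf{S}_{\mathbf{b}}$ and $\mathbf{T}_{\mathbf{b}}$ into $\mathbf{S}_{\mathbf{b}'}$ and $\mathbf{T}_{\mathbf{b}'}$, where $\mathbf{b}'$ is obtained by lowering $b_i$ by one. By induction, it suffices to show that for $\beta\ge 2$ we can contract one edge in each spine so that a given flip sequence from $\mathbf{S}_\beta$ to $\mathbf{T}_\beta$ loses at least $2M-\kappa$ flips.

We treat the blocks one at a time. As long as some untreated block has a spine edge that is incident to at least two flips of the current sequence, we contract that edge. Let $J$ be the set of blocks that are untreated when this is no longer possible. The apex of a spine edge of block $i$ must change from $s_i$ to $t_i$. So each spine edge of a block in $J$ is incident to exactly one flip of the current sequence.

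Suppose that $i,j\in J$ conflict, and choose edges $f_i$ and $f_j$ in their spines. The quadrilateral of the flip incident to $f_i$ consists of the endpoints of $f_i$ together with $s_i$ and $t_i$. Hence this flip is not incident to $f_j$. By symmetry, we may assume that it comes before the flip incident to $f_j$. Immediately after it, $f_i$ has apex $t_i$ while $f_j$ still has apex $s_j$. This is impossible, because $\sigma_j$ crosses $\tau_i$. Therefore $|J|\le\kappa$.

Finally, we contract one spine edge of each block in $J$. Each of these contractions removes at least one flip. In total, the sequence has lost at least $2(M-|J|)+|J|\ge2M-\kappa$ flips.
\end{proof}

\subsection{Short sequences of red flips}

The lower bound made no use of (P1). This condition is what allows us to match the bound with red flips.

\begin{proposition}\label{prop:upper}
If $K$ is an acyclic set of blocks and $\beta\ge2$, then
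$$\ell(\mathbf{T}_\beta,\mathbf{S}_\beta)\le(\beta-1)(2M-|K|)+\binom{4M}{2}.$$
\end{proposition}

\begin{proof}
Colors refer to $\mathbf{T}:=\mathbf{T}_\beta$. While working with a block $i$, we write $w_0,\ldots,w_\beta$ for the vertices of its spine, and we abbreviate $s=s_i$ and $t=t_i$. By (P1), the counterclockwise order of these vertices is $w_0,\ldots,w_\beta,t,s$. The vertices $w_1,\ldots,w_{\beta-1}$ are called \textbf{inner}. All other vertices of the polygon belong to the skeleton.

We attach three regions to the block $i$. Its \textbf{old sector} is the polygon $w_0\cdots w_\beta s$, its \textbf{new sector} is the polygon $w_0\cdots w_\beta t$, and its \textbf{cap} is the polygon $w_0\cdots w_\beta$. At the start, the old sector of every block is a union of triangles. We proceed in three steps.

\emph{Step 1: blocks outside $K$.} For each $i\notin K$, perform the flips
$$w_js\to w_{j+1}w_0\qquad(j=1,\ldots,\beta-1).$$
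The $j$th of these has quadrilateral $w_jw_{j+1}sw_0$. The diagonal $w_0t\in\mathbf{T}$ separates $\{w_j,w_{j+1}\}$ from $\{s,w_0\}$, so the flip is red. Afterwards the cap of $i$ is a union of triangles.

\emph{Step 2: blocks in $K$.} Order $K$ so that $j\to i$ implies that $j$ precedes $i$, and treat the blocks in this order. When we come to $i$, we call the following regions \textbf{protected}:
\begin{itemize}
\item the caps of the blocks outside $K$,
\item the new sectors of the blocks in $K$ that precede $i$, and
\item the old sectors of $i$ and of the blocks in $K$ that follow $i$.
\end{itemize}
By induction, each protected region is a union of triangles of the current triangulation. Every triangle with an inner vertex lies in a protected region.

The segment $w_\beta t$ enters no protected region. This is clear for caps and for the old sector of $i$. For new sectors it follows from (P2). If the segment entered the old sector of a later block $j$, then $\sigma_j$ would cross $\tau_i$, contrary to the chosen order. Now $w_\beta t$ is a boundary edge or a diagonal of $\mathbf{T}$. By Corollary~\ref{cor:insert} ii), we can insert it without changing any protected region.

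Next, let $t=c_0,c_1,\ldots,c_r=s$ be the neighbors of $w_\beta$ from $t$ to $s$, in counterclockwise order. None of the triangles $w_\beta c_kc_{k+1}$ is protected. Indeed, $w_\beta$ is not a vertex of a region of another block, and the old sector of $i$ lies on the other side of $w_\beta s$. Perform the flips
$$w_\beta c_k\to tc_{k+1}\qquad(k=1,\ldots,r-1).$$
The $k$th of these has quadrilateral $w_\beta tc_kc_{k+1}$. The diagonal $w_{\beta-1}t\in\mathbf{T}$ separates $\{w_\beta,t\}$ from $\{c_k,c_{k+1}\}$, so the flip is red.

The triangle $w_\beta ts$ is now present, and we perform the flips
$$w_js\to w_{j-1}t\qquad(j=\beta,\beta-1,\ldots,1).$$
They create diagonals of $\mathbf{T}$, so they are red. Afterwards the new sector of $i$ is triangulated as in $\mathbf{T}$, which completes the induction.

\emph{Step 3: the remaining diagonals.} Insert the diagonals of $\mathbf{T}_0$ one after another. They belong to $\mathbf{T}$, and they enter neither a cap nor a new sector. For each $i\notin K$, the triangle $w_0w_\beta t$ is then adjacent to the cap of $i$. The flips
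$$w_0w_j\to w_{j-1}t\qquad(j=\beta,\beta-1,\ldots,2)$$
create diagonals of $\mathbf{T}$, so they are red. We have now reached $\mathbf{T}$.

It remains to count. Each flip creates one diagonal. Diagonals with an inner endpoint were created $\beta-1$ times for each block in $K$, and $(\beta-2)+(\beta-1)$ times for each block outside $K$. Every other flip joined two vertices of the skeleton. By Corollary~\ref{cor:insert} i), there are at most $\binom{4M}2$ such flips.
\end{proof}

\section{NP-completeness}\label{sec:hard}

\subsection{The pattern of a graph with two pages}

A \textbf{two-page embedding} of a simple graph $G$ places its vertices on a horizontal line and draws each edge above or below the line, without crossings. We call the edges \textbf{upper} and \textbf{lower} accordingly. Let $\alpha(G)$ be the largest size of an independent set of $G$.

Deciding whether $\alpha(G)\ge k$ is NP-complete for planar graphs of maximum degree three \cite{GJ}. Every planar graph of maximum degree at most four has a two-page embedding, and one can be found in polynomial time \cite{BGR}. So the problem remains NP-complete for graphs given with a two-page embedding.

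Fix such a graph $G$, with vertices $1,\ldots,r$ from left to right and with $m$ edges. We define a pattern with $M=3r+2m$ blocks. Each vertex $v$ has three \textbf{vertex blocks} $X_v,Y_v,Z_v$. Each edge has two blocks, one \textbf{located} at each endpoint. These are upper or lower blocks according to the edge, and we write $\ov a$ for the other block of the edge of $a$.

Let $a_1,\ldots,a_k$ be the upper blocks located at $v$, in the order in which their edges leave $v$ from left to right. Let $b_1,\ldots,b_l$ be the lower blocks located at $v$, also from left to right. Define words
\begin{align*}
U_v&:=p_{a_1}s_{\ov a_1}\,p_{a_2}s_{\ov a_2}\cdots p_{a_k}s_{\ov a_k}\ \ s_{X_v}\ \ t_{a_k}\cdots t_{a_2}t_{a_1},\\
L_v&:=s_{b_l}\cdots s_{b_2}s_{b_1}\ \ t_{Y_v}\ \ t_{\ov b_1}p_{b_1}\,t_{\ov b_2}p_{b_2}\cdots t_{\ov b_l}p_{b_l},\\
W_v&:=p_{Y_v}\ s_{Z_v}\ L_v\ t_{X_v}\ p_{Z_v}\ s_{Y_v}\ U_v\ t_{Z_v}\ p_{X_v}.
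\end{align*}
Arrange the letters of $W_1W_2\cdots W_r$ counterclockwise on a circle. Figure~\ref{fig:cell} shows a word $W_v$, with the chords $\sigma_i$ drawn above it and the chords $\tau_i$ below it. We call a chord \textbf{long} if its ends lie in two different words $W_v$, and \textbf{short} otherwise.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=.8,yscale=.7]
\foreach \x/\name in {1/p_Y,2/s_Z,3/s_b,4/t_Y,5/t_{\ov b},6/p_b,7/t_X,8/p_Z,9/s_Y,10/p_a,11/s_{\ov a},12/s_X,13/t_a,14/t_Z,15/p_X}
  {\node at (\x,0) {$\name$};}
\draw (1,.4) .. controls (1,2.8) and (9,2.8) .. (9,.4);
\draw (2,.4) .. controls (2,2.1) and (8,2.1) .. (8,.4);
\draw (3,.4) .. controls (3,1.4) and (6,1.4) .. (6,.4);
\draw (12,.4) .. controls (12,1.4) and (15,1.4) .. (15,.4);
\draw[dashed] (10,.4) -- (10,2.6);
\draw[dashed] (11,.4) -- (11,2.6);
\draw (1,-.4) .. controls (1,-1.4) and (4,-1.4) .. (4,-.4);
\draw (7,-.4) .. controls (7,-2.8) and (15,-2.8) .. (15,-.4);
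\draw (8,-.4) .. controls (8,-2.1) and (14,-2.1) .. (14,-.4);
\draw (10,-.4) .. controls (10,-1.4) and (13,-1.4) .. (13,-.4);
\draw[dashed] (5,-.4) -- (5,-2.6);
\draw[dashed] (6,-.4) -- (6,-2.6);
\end{tikzpicture}
\caption{The word of a vertex with one upper block $a$ and one lower block $b$. Long chords are dashed.}
\label{fig:cell}
\end{figure}

\begin{lemma}\label{lem:ispattern}
This arrangement is a pattern. The following pairs of blocks conflict:
\begin{itemize}
\item $Z_v$ with $X_v$, and $Z_v$ with $Y_v$;
\item $X_v$ with each upper block located at $v$;
\item $Y_v$ with each lower block located at $v$;
\item the two blocks of each edge.
\end{itemize}
\end{lemma}

\begin{proof}
The letters of $Y_v$, $Z_v$, and $X_v$ occur in the orders $pts$, $spt$, and $tsp$, respectively. An upper block has $p$ before $t$ in one word and $s$ in another word. A lower block has $s$ before $p$ in one word and $t$ in another word. This proves (P1).

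The short chords $\sigma_i$ in $W_v$ are the nested chords of $b_1,\ldots,b_l,Z_v,Y_v$ and the chord of $X_v$, which lies to their right. The long chords $\sigma_i$ are those of the upper blocks. Their ends in $W_v$ lie between $s_{Y_v}$ and $s_{X_v}$, outside all of these short chords. For an upper edge, let $a$ be its block at the left end. The letters occur in the order $p_a,s_{\ov a},p_{\ov a},s_a$, so $\sigma_a$ and $\sigma_{\ov a}$ are nested and run side by side along the edge. Chords of different upper edges do not cross, because the edges do not.

In the same way, the short chords $\tau_i$ in $W_v$ are the nested chords of $a_k,\ldots,a_1,Z_v,X_v$ and the chord of $Y_v$, which lies to their left. The long chords $\tau_i$ end between $t_{Y_v}$ and $t_{X_v}$, and they run in nested pairs along the lower edges. This proves (P2).

Finally, each of the listed conflicts consists of two crossings that involve a short chord. All of them can be read off from $W_v$, as in Figure~\ref{fig:cell}.
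\end{proof}

\begin{lemma}\label{lem:independent}
Put $\kappa:=\alpha(G)+r+m$.
\begin{itemize}
\item[i)] Every set of blocks without a conflicting pair has at most $\kappa$ elements.
\item[ii)] There is an acyclic set of $\kappa$ blocks.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $J$ be such a set, and let $I$ be the set of vertices $v$ with $X_v,Y_v\in J$. By Lemma~\ref{lem:ispattern}, the set $J$ has two vertex blocks of $v$ if $v\in I$, and at most one otherwise. It has at most one block of each edge, and none if both endpoints are in $I$. If $m_I$ is the number of edges inside $I$, then $|J|\le r+|I|+m-m_I$. Deleting from $I$ one endpoint of each of these edges leaves an independent set, so $|I|-m_I\le\alpha(G)$.

ii) Let $I$ be a largest independent set. Choose a linear order $\prec$ on the vertices of $G$ in which the elements of $I$ come first. Let $K$ consist of $X_v$ and $Y_v$ for $v\in I$, of $Z_v$ for $v\notin I$, and, for each edge, of the block located at its $\prec$-larger endpoint. Then $|K|=\kappa$, and no upper or lower block of $K$ is located at a vertex of $I$.

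Let $a_j\in K$ be an upper block located at $v$. By inspecting the letters between $p_{a_j}$ and $t_{a_j}$, we see that an arrow into $a_j$ comes from $X_v$, from $a_i$ with $i>j$, or from $\ov a_i$ with $i\ge j$. The block $X_v$ is not in $K$, since $v\notin I$. If $\ov a_i\in K$, then it is located at a vertex $u\succ v$. So following an arrow of $K$ backwards from an upper block leads to another upper block, which has either a $\prec$-larger location, or the same location and a larger index. Hence no directed cycle in $K$ contains an upper block.

Let $b_j\in K$ be a lower block located at $v$. By inspecting the letters between $s_{b_j}$ and $p_{b_j}$, we see that an arrow out of $b_j$ leads to $Y_v$, to $b_i$ with $i<j$, or to $\ov b_i$ with $i\le j$. The same argument shows that no directed cycle in $K$ contains a lower block.

The chords of vertex blocks are short, so the only arrows between vertex blocks of $K$ are the arrows $Y_v\to X_v$ with $v\in I$. Thus $K$ is acyclic.
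\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The following problems are NP-complete.
\begin{itemize}
\item[i)] Given triangulations $\mathbf{T}$ and $\mathbf{S}$ of a convex polygon and an integer $k$, decide whether $Q_{\mathbf{T}}$ has a green sequence of length at most $k$ that ends at the seed of $\mathbf{S}$.
\item[ii)] Given integer points in convex position, no four on a circle, a triangulation $\mathbf{S}$ of them, and an integer $k$, decide whether at most $k$ Delaunay flips transform $\mathbf{S}$ into the Delaunay triangulation.
\end{itemize}
Moreover, for every fixed $\epsilon>0$, it is NP-hard to compute either minimal length up to an additive error of $n^{1-\epsilon}$, where $n$ is the number of vertices of the polygon.
\end{theorem}

\begin{proof}
Both problems are in NP, because the sequences in question have at most $\binom n2$ flips by Theorem~\ref{thm:lawson} iii) and Corollary~\ref{cor:insert} i). Theorem~\ref{thm:realization} reduces i) to ii) and preserves both $n$ and the minimal length. So it suffices to prove hardness for i).

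Let $G$ be a graph with a two-page embedding, and form its pattern. We have $2M-\kappa=5r+3m-\alpha(G)$ and $\binom{4M}2<8M^2$. For every $\beta\ge2$, Propositions~\ref{prop:lower} and \ref{prop:upper} and Lemma~\ref{lem:independent} give
\begin{equation}\label{eq:sandwich}
\begin{aligned}
(\beta-1)\bigl(5r+3m-\alpha(G)\bigr)&\le\dist(\mathbf{T}_\beta,\mathbf{S}_\beta)\le\ell(\mathbf{T}_\beta,\mathbf{S}_\beta)\\
&<(\beta-1)\bigl(5r+3m-\alpha(G)\bigr)+8M^2.
\end{aligned}
\end{equation}
Take $\beta=8M^2+1$. The polygon has $n=M(\beta+3)$ vertices, and $\mathbf{T}_\beta$ and $\mathbf{S}_\beta$ can be constructed in polynomial time. By \eqref{eq:sandwich}, for every integer $q$,
$$\alpha(G)\ge q\quad\Longleftrightarrow\quad\ell(\mathbf{T}_\beta,\mathbf{S}_\beta)<8M^2(5r+3m-q+1).$$
This proves that i) is NP-hard.

For the last assertion we may assume $\epsilon<1$. Choose an integer $c\ge3$ with $(c+1)(1-\epsilon)\le c-1$, and take $\beta=M^c+1$. Then $n\le5M^{c+1}$, so $2n^{1-\epsilon}+8M^2<\beta-1$ for all large $M$. By \eqref{eq:sandwich}, an estimate of $\ell(\mathbf{T}_\beta,\mathbf{S}_\beta)$ with error at most $n^{1-\epsilon}$ then determines $\alpha(G)$.
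\end{proof}

A path in the graph of a polytope is \textbf{monotone} for a linear function if the function decreases along each of its edges. These are the paths that the simplex method can follow.

\begin{corollary}\label{cor:polytope}
It is NP-hard to find a shortest monotone path from a given vertex to the minimizer of a linear function on an associahedron. This holds when the associahedron is the secondary polytope of a convex polygon and is given by its facet inequalities.
\end{corollary}

\begin{proof}
Let $P_1,\ldots,P_n$ be as in Theorem~\ref{thm:main} ii). For a triangulation $\mathbf{U}$, let $\varphi_{\mathbf{U}}(i)$ be the total area of the triangles at $P_i$. The vectors $\varphi_{\mathbf{U}}$ are the vertices of the secondary polytope. This polytope is an associahedron whose edges are the flips and whose facets correspond to the diagonals \cite{DRS}.

For a function $f$ on the polygon, $\sum_if(P_i)\varphi_{\mathbf{U}}(i)$ is three times the integral of the function that interpolates $f$ linearly on each triangle of $\mathbf{U}$. Taking $f$ affine gives the equations of the polytope. Taking $f=\max(0,g)$, where $g$ is a nonzero affine function vanishing on a diagonal, gives the facet inequality of that diagonal. All of these are computable in polynomial time. Taking $f(P)=|P|^2$ gives a linear function of $\varphi_{\mathbf{U}}$ that decreases exactly along the Delaunay flips \cite[Chapter 1]{Ede}. Now apply Theorem~\ref{thm:main} ii).
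\end{proof}

\section{Additional Remarks}\label{sec:remarks}

The inequalities \eqref{eq:sandwich} also determine $\alpha(G)$ from $\dist(\mathbf{T}_\beta,\mathbf{S}_\beta)$. So they contain a proof of Dorfer's theorem \cite{Dor}, and they show that the flip distance remains NP-hard on pairs that are joined by a green sequence of almost optimal length.

Under Theorem~\ref{thm:realization}, the maximal green sequences of $Q_{\mathbf{T}}$, read backwards, are the runs of Lawson's algorithm that start from the farthest-point Delaunay triangulation. Thus the formula of \cite{CDRSW} gives the length of an optimal run from this one starting point. By Theorem~\ref{thm:main}, no efficiently computable formula covers all starting points unless $\mathrm{P}=\mathrm{NP}$.

The polytope in Corollary~\ref{cor:polytope} depends on the instance. Our proof does not apply to Loday's realization of the associahedron \cite{Lod}, where a linear function assigns priorities to the nodes of a binary search tree and a monotone step rotates a node above a parent of lower priority.

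\begin{question}
Is it NP-hard to find a shortest monotone path to the optimum on Loday's associahedron?
\end{question}

The flip distance has a simple approximation within a factor of two: keep the common diagonals and pass through a fan in each remaining piece. Example~\ref{ex:quadratic} shows that no argument of this kind works for green sequences, and Theorem~\ref{thm:main} does not exclude approximation within a constant factor.

\begin{question}
Can $\ell(\mathbf{T},\mathbf{S})$ be approximated within a constant factor in polynomial time?
\end{question}

\end{document}
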